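\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\d{\mathrm d}\def\E{\mathrm E}\def\P{\mathrm P}\def\1{{\bf 1}}
\def\la{\lambda}\def\ga{\gamma}\def\vep{\varepsilon}
\def\C{{\cal C}}
\newcommand{\noi}{\noindent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Exact rates of Gaussian approximation for linear random fields\\ on $\Z^2$ with general dependence axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Pilipauskait\.e and Surgailis found the finite-dimensional scaling limits of long-range dependent linear random fields on $\Z^2$ with an arbitrary dependence axis. We show that these limits hold in the uniform metric, with no further assumption. For innovations with $p>2$ moments and regular coefficients, we then find the exact polynomial order of the Prokhorov distance between the partial-sum field and the Gaussian field with the same covariance. The result covers every direction of the axis, all decay exponents, all growth rates of the rectangles and all $p>2$, and the lower bounds match. The order is in general better than the one given by the Lyapunov fraction, and the best possible order is reached at a finite $p$.
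\end{quote}

{\small\noi{\it Keywords:} random field; long-range dependence; dependence axis; invariance principle; Prokhorov distance; Gaussian coupling}

\section{Introduction}

The papers \cite{bdw,pils2017,pils2020,ps2015,ps2016,sur2023} study the limits, as $\la\to\infty$, of the normalized partial sums
\begin{equation}\label{S}
S^X_\la(x):=\sum_{0<t_1\le \la^{\ga_1}x_1}\ \sum_{0<t_2\le\la^{\ga_2}x_2}X(t),\qquad x\in[0,1]^2,
\end{equation}
of stationary random fields (RFs) $X$ on $\Z^2$, where $\ga_1,\ga_2>0$ are arbitrary. Under long-range dependence the limit typically changes at one critical value of $\ga_2/\ga_1$. This is known as the scaling transition.

Pilipauskait\.e and Surgailis \cite{pils2020} considered the linear RF
\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^2}b(t-s)\vep(s),\qquad t\in\Z^2,
\end{equation}
with standardized i.i.d.\ innovations and coefficients of order $1/\rho(Bt)$. Here $B$ is an invertible matrix and
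\begin{equation}\label{rho}
\rho(u):=|u_1|^{q_1}+|u_2|^{q_2},\qquad 1<Q:=\frac1{q_1}+\frac1{q_2}<2 .
\end{equation}
For $q_1<q_2$ the coefficients decay most slowly along the line $(Bt)_2=0$, the \emph{dependence axis}. Theorems 2.2--2.5 of \cite{pils2020} identify the Gaussian limit of $\la^{-H}S_\la^X$ for a suitable $H$. The critical ratio is $q_1/q_2$ if the axis is horizontal (\emph{congruous scaling}) and $1$ if it is oblique (\emph{incongruous scaling}). These theorems concern finite-dimensional distributions and give no rate. Functional limit theorems were proved for other long-range dependent RFs in \cite{bdw,wang}.

Rates in the invariance principle for independent summands go back to \cite{bor,kmt,sak}. With $p$ moments, the uniform error of Gaussian approximation is governed by the sum of the $p$th moments of the summands, that is, by the Lyapunov fraction. Bounds of this type were obtained for one-parameter moving averages with long memory in \cite{ks}. Strong approximation of multiparameter sums is studied in \cite{rio} for independent and in \cite{bk} for dependent variables. We know of no earlier rate for the model \eqref{X}.

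The present paper strengthens the theorems of \cite{pils2020} in two ways. First, their convergence is uniform under the original hypotheses. Second, we determine how well $S_\la^X$ can be approximated by $S^Y_\la$, where $Y$ is the RF \eqref{X} with Gaussian innovations. The Lyapunov fraction does not give the right answer. One innovation of size $M$ leaves a bump in $S_\la^X$. If the bump is smooth, $Y$ can reproduce it by a small shift of about $M^2$ of its own innovations, and only the rough part of the bump forces an error. The size of that part depends on the direction of the axis. Table 1 shows the outcome in the simplest case.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
& Lyapunov-type bound & Exact exponent\\ \hline
Prokhorov distance $\la^{-r}$ & $r=\frac{p-2}{p+1}$ & $r=\min\big\{1,\frac{(1+d)(p-2)}{p+1+d}\big\}$\\ \hline
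Error in probability $\la^{\theta}$, for $p\le\frac{2(1+d)}d$ & $\theta=\frac2p+d$ & $\theta=\frac{2(1+d)}p$\\ \hline
\end{tabular}
\caption{Incongruous scaling with $\ga_1=\ga_2=1$ and $d:=q_1(Q-1)<\frac12$. Here $H=1+d$.}
\end{center}
\end{table}

The upper bound combines two known methods. The first is Gaussian smoothing with Lindeberg's replacement, as in Yurinskii's coupling \cite{yur} and its higher-order versions \cite{cmu}. The second is the martingale embedding of Eldan, Mikulincer and Zhai \cite{emz}, which we use for bounded innovations, with the operator norm in place of the Hilbert--Schmidt norm. The gain over the Lyapunov fraction comes from letting the RF itself supply most of the smoothing.

Some questions remain open. Our rates are exact up to factors $\la^{o(1)}$, and the exact rate requires more regularity of $b$ than \cite{pils2020} does. The couplings depend on $\la$, so we make no almost sure claims. For large $p$ we find the exact Prokhorov rate but not the exact error in probability. We do not estimate the distance from $\la^{-H}S^Y_\la$ to its limit, which depends on the unspecified remainder in Assumption B below.

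Sec.~2 states the assumptions and the results, and Sec.~3 proves them. Sec.~4 (Appendix) contains two auxiliary lemmas and an example.

\smallskip
\noi{\it Notation.} $C,c$ are positive constants that do not depend on $\la$, and $\lesssim,\gtrsim,\asymp$ denote inequalities up to such constants. We write $\|\cdot\|_r$ for the norm in $L^r(\P)$ or $\ell^r(\Z^2)$. Put $n_i:=\la^{\ga_i}$, $|\ga|:=\ga_1+\ga_2$ and $K:=\Z^2\cap(0,n_1]\times(0,n_2]$. Rectangles are subsets of $\Z^2$ with sides parallel to the coordinate axes. Finally, $\hat u(\xi):=\sum_tu(t)e^{-2\pi i\xi\cdot t}$ for $\xi\in\T:=[-\frac12,\frac12]^2$.

\section{Main results}

The following two assumptions are those of \cite{pils2020}.

\medskip
\noi{\bf Assumption A} \ The $\vep(s)$ are independent copies of a variable $\vep$ with $\E\vep=0$, $\E\vep^2=1$.

\medskip
\noi{\bf Assumption B} \ $b(t)=\rho(Bt)^{-1}(L(Bt)+o(1))$ as $|t|\to\infty$. Here $B=(b_{ij})$ is invertible, $\rho$ satisfies \eqref{rho}, and $L$ is continuous on $\R^2\setminus\{0\}$ and invariant under $u\mapsto(R^{1/q_1}u_1,R^{1/q_2}u_2)$, $R>0$.

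\medskip
After exchanging the rows of $B$ and the two coordinates if necessary, we have $q_1\le q_2$ and one of two cases:
\begin{center}
\emph{congruous}: $q_1=q_2$ or $b_{21}=0$; \qquad \emph{incongruous}: $q_1<q_2$, $b_{21}b_{22}\ne0$ and $\ga_1\le\ga_2$.
\end{center}
Put $d:=q_1(Q-1)\in(0,1)$. For $z\ge0$ define
\begin{gather*}
h(z):=-z+\sum_{i=1}^2\Big(\frac z{q_i}\wedge\ga_i\Big),\qquad N(z):=\sum_{i=1}^2\Big(\frac z{q_i}\vee\ga_i\Big),\\
H:=\max_z\{h(z)+N(z)/2\},\qquad H_\infty:=\max_zh(z).
\end{gather*}
For $2\le r\le\infty$ the function $h+N/r$ is concave and piecewise linear. Its breakpoints are $z_-:=q_1\ga_1\wedge q_2\ga_2$ and $z_+:=q_1\ga_1\vee q_2\ga_2$. Its first slope is $Q-1>0$ and its last slope is $Q/r-1<0$. Let $z_r\in\{z_-,z_+\}$ be its smallest maximizer. In particular,
\[
H=\max\{(Q-1)z_-+|\ga|/2,\ |\ga|-(1-Q/2)z_+\}.
\]
This is the normalizing exponent in \cite{pils2020}. The middle slope of $h+N/2$ is one of the numbers $Q-\frac1{2q_i}-1$, which are nonzero in Theorems 2.2--2.5 of that paper. So the next result applies to all of these theorems.

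\begin{thm}\label{T1}
Let Assumptions A and B hold, and let $h+N/2$ have a unique maximizer. If the finite-dimensional distributions of $\la^{-H}S_\la^X$ converge to those of $V$, then $V$ has a continuous version and $\la^{-H}S^X_\la$ converges to it in distribution in the uniform metric on $[0,1]^2$.
\end{thm}

Let $Y$ be the RF \eqref{X} with standard normal innovations. Define
\[
D_\la(a):=\inf\P\Big(\sup_{x\in[0,1]^2}|S_\la^X(x)-S_\la^Y(x)|>a\Big),\qquad
\varpi_\la:=\inf\{a>0:\ D_\la(a\la^H)\le a\},
\]
where the first infimum is over all couplings. By Strassen's theorem, $\varpi_\la$ is the Prokhorov distance between the laws of $\la^{-H}S^X_\la$ and $\la^{-H}S^Y_\la$ for the uniform norm. The exact rates use one more assumption.

\medskip
\noi{\bf Assumption C} \ (i) $b$ is the restriction of a smooth function on $\R^2$ such that, for all $k=(k_1,k_2)$,
\[
|\partial_u^k\,b(B^{-1}u)|\le C_k(1+\rho(u))^{-1-k_1/q_1-k_2/q_2}.
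\]
(ii) $|\hat b(\xi)|\ge c\,\rho((B^\top)^{-1}\xi)^{1-Q}$ for almost all $\xi\in\T$.

\medskip
Part (ii) says that the spectral density is nowhere smaller than its natural order. For all $B,q_1,q_2$ there are coefficients satisfying Assumptions B and C with $L>0$, see Sec.~4.3.

Fix $p\in(2,\infty)$. The rates are expressed through a compact set $\C_p$ of triples $(N,g,w)$, called \emph{cells}. In the congruous case,
\[
\C_p:=\{(N(z),\,h(z),\,Qz):\ 0\le z\le z_p\}.
\]
In the incongruous case, $\C_p:=\C'$ if $d+1/p\le1$ and $\C_p:=\C'\cup\C''$ otherwise, where
\[
\C':=\{(|\ga|,\,dx,\,2x):\ 0\le x\le\ga_1\},\qquad
\C'':=\Big\{\Big(N(z),\ \Big(\frac z{q_2}\wedge\ga_1\Big)+\frac z{q_2}-z,\ Qz\Big):\ 0\le z\le z_+\Big\}.
\]
Informally, a cell describes $\la^N$ innovations, each of which enters some rectangular statistic with weight $\la^g$, the standard deviation of that statistic being $\la^{g+w/2}$. Put
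\begin{equation}\label{Pi}
\Pi_p(\theta):=\max_{(N,g,w)\in\C_p}\big\{N-p\max(\theta-g,\ w/2)\big\}.
\end{equation}

\begin{thm}\label{T2}
Let Assumptions A and B hold, $\E|\vep|^p<\infty$ and $\theta>H_\infty$.

\smallskip\noi(i) $D_\la(\la^\theta)\le\la^{\max_z(N(z)+ph(z))-p\theta+o(1)}$.

\smallskip\noi(ii) If Assumption C also holds, then $D_\la(\la^\theta)\le\la^{\Pi_p(\theta)+o(1)}$.
\end{thm}

Part (i) is the Lyapunov-type bound of Table 1. The next theorem shows that (ii) is sharp.

\begin{thm}\label{T3}
Let Assumptions A, B and C(i) hold, with $L>0$.

\smallskip\noi(i) Let $\vep$ be symmetric with $\P(|\vep|>a)\asymp a^{-p}(\log a)^{-2}$ as $a\to\infty$, so that $\E|\vep|^p<\infty$. Then $D_\la(\la^\theta)\ge\la^{\min(\Pi_p(\theta),0)-o(1)}$ for every $\theta>0$. Moreover, $\liminf_\la D_\la(\la^\theta)>0$ if $\Pi_p(\theta)>0$.

\smallskip\noi(ii) Let $\vep$ be bounded with $\E\vep^3\ne0$. Then $\varpi_\la\ge\la^{H_\infty-H-o(1)}$.
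\end{thm}

Define
\begin{gather*}
r_p:=(H-H_\infty)\wedge\min_{(N,g,w)\in\C_p}\max\Big\{\frac{p(H-g)-N}{p+1},\ \frac{pw}2-N\Big\},\\
\theta_p:=\max\{g+N/p:\ (N,g,w)\in\C_p,\ w\le 2N/p\}.
\end{gather*}
Since $g+N/2\le H$ for every cell, $r_p>0$.

\begin{cor}\label{Cor}
Let Assumptions A, B and C hold and $\E|\vep|^p<\infty$.

\smallskip\noi(i) $\varpi_\la\le\la^{-r_p+o(1)}$. If $L>0$, then $\varpi_\la=\la^{-r_p+o(1)}$ for some such law of $\vep$.

\smallskip\noi(ii) $D_\la(\la^\theta)\to0$ for $\theta>\theta_p\vee H_\infty$. If $L>0$, then for some such law this fails for every $\theta<\theta_p$.
\end{cor}

\begin{rem}{\rm
Consider incongruous scaling with $d+1/p\le1$. This includes every $p>2$ when $d\le\frac12$, the range where the unbalanced limits in \cite{pils2020} have a Brownian direction. Then $H_\infty=d\ga_1$ and
\begin{gather*}
r_p=(H-d\ga_1)\wedge\max\Big\{\frac{pH-(1+d)|\ga|}{p+1+d},\ \frac{p(H-d\ga_1)-|\ga|}{p+1}\Big\},\\
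\theta_p=\frac{|\ga|}p+d\Big(\frac{|\ga|}p\wedge\ga_1\Big).
\end{gather*}
Here $\theta_p\ge H_\infty$ for $p\le(1+d)|\ga|/(d\ga_1)$, in particular for $p\le4$. In that range $\theta_p$ is the exact exponent of the error in probability.

In all cases $r_p=H-H_\infty$ for large $p$. Indeed, $w$ is bounded away from zero on the cells with $g\ge H_\infty/2$. On the other cells the first term of the maximum exceeds $H-H_\infty$ for large $p$. By Theorem \ref{T3}(ii), further moments then bring no improvement.}
\end{rem}

\section{Proofs of Theorems \ref{T1}--\ref{T3} and Corollary \ref{Cor}}

Put $\kappa:=0$ in the congruous case and $\kappa:=b_{21}/b_{22}$ in the incongruous case. We use the coordinates
\[
y:=(t_1,\ t_2+\kappa t_1),\qquad \zeta:=(\xi_1-\kappa\xi_2,\ \xi_2),\qquad\text{so that }\ \xi\cdot t=\zeta\cdot y .
\]
If $q_1<q_2$, the map $y\mapsto Bt$ is upper triangular. Hence in all cases $1+\rho(Bt)\asymp1+\rho(y)$. For the same reason, Assumption C(i) holds with $y$ in place of $u$, and C(ii) reads $|\hat b|\gtrsim\rho(\zeta)^{1-Q}$.

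A \emph{box} with sides $m_1,m_2\ge1$ is a translate of $\{|y_1|\le m_1,|y_2|\le m_2\}$. It contains $\asymp m_1m_2$ lattice points. A rectangle $P$ with sides $m_1,m_2$, where $m_1\le m_2$ if $\kappa\neq0$, lies in a box with sides $Cm_1,Cm_2$.

Take a smooth $\vartheta$ with compact support that equals $1$ near $0$. The differences of its dilates $\vartheta(2^{-j/q_1}y_1,2^{-j/q_2}y_2)$ form a partition of unity and give $b=\sum_{j\ge0}b_j$. Here $|b_j|\lesssim2^{-j}$, and $b_j$ is supported in a centered box with sides $C2^{j/q_i}$. For $P$ as above, the function $F_{j,P}(s):=\sum_{t\in P}|b_j(t-s)|$ therefore satisfies
\begin{equation}\label{Fj}
F_{j,P}\lesssim2^{-j}\prod_{i}(2^{j/q_i}\wedge m_i),\qquad \#\operatorname{supp}F_{j,P}\lesssim\prod_i(2^{j/q_i}\vee m_i).
\end{equation}
For $P=K$ and $2^j=\la^z$ these bounds are of order $\la^{h(z)}$ and $\la^{N(z)}$. Let $F_P(s):=\sum_{t\in P}|b(t-s)|$ and $F:=F_K$. Summation over $j$ gives
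\begin{equation}\label{F}
\|F\|_r\lesssim\la^{\max(h+N/r)}\log\la,\qquad2\le r\le\infty .
\end{equation}
The logarithm can be dropped if the maximizer is unique.

The upper bounds follow from a criterion in terms of a Hilbert norm on $\R^K$. For a positive, even, integrable $W$ on $\T$, define the matrix $\Sigma_W$ by $\phi^\top\Sigma_W\phi=\int_\T|\hat\phi|^2W$, $\phi\in\R^K$. Put $|u|_W^2:=u^\top\Sigma_W^{-1}u$. By duality and Parseval's identity, $|u|_W^2\le\int_\T|\hat u|^2/W$ for \emph{every} square summable extension of $u$ to $\Z^2$. Let
\[
\Psi:=(|\xi_1|+n_1^{-1})(|\xi_2|+n_2^{-1}),\qquad
\Psi':=(|\zeta_1|+n_2^{-q_2/q_1})(|\zeta_2|+n_2^{-1}),\qquad W_0:=\Psi+\Psi^2/\Psi' .
\]
The integrals of $1/\Psi$ and $1/\Psi'$ are $O(\log^2\la)$, and $|\hat\1_P|\lesssim1/\Psi$ for every rectangle $P\subset K$. Hence
\begin{equation}\label{Psi}
\1_P^\top\Sigma_{\Psi}\1_P\le\1_P^\top\Sigma_{W_0}\1_P\lesssim\log^2\la,\qquad |u|_\Psi\lesssim\log\la\sum_{t\in K}|u(t)| .
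\end{equation}
Given $\theta$, set $\tau:=\la^\theta$ and $\|u\|_*:=|u|_{|\hat b|^2+\tau^2W_0}$. Write $u_s:=(b(t-s))_{t\in K}$.

\begin{prop}\label{P1}
Let Assumptions A and B hold, $\E|\vep|^p<\infty$ and $\theta>H_\infty$. For all $\delta,A>0$,
\[
D_\la(\la^{\theta+\delta})\lesssim\sum_{s\in\Z^2}\|u_s\|_*^p+\la^{-A}.
\]
\end{prop}

\begin{proof}
Call two random vectors in $\R^K$ \emph{close} if they can be coupled so that, with probability $1-O(\la^{-A})$, all rectangular sums of their difference are $O(\la^{\theta+\delta/2})$. Couplings can be glued, so errors and failure probabilities add along a chain.

Let $Z$ be an independent centered Gaussian vector with covariance $\Sigma_Z:=\tau^2\Sigma_{W_0}$. There are at most $\la^C$ rectangles in $K$, so $Z$ is close to $0$ by \eqref{Psi}. Note that $\sum_su_su_s^\top=\Sigma_{|\hat b|^2}$. Choose a finite set $S\subset\Z^2$ so large that the contributions of $s\notin S$ to $X|_K$ and $Y|_K$ are close to $0$, and $\sum_{s\notin S}u_su_s^\top\le\Sigma_Z$. From now on sums run over $S$. With $\Sigma:=\sum u_su_s^\top+\Sigma_Z$ we have, by \eqref{F} and \eqref{Psi},
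\begin{equation}\label{lev}
u_s^\top\Sigma^{-1}u_s\le2\|u_s\|_*^2\lesssim\la^{-2(\theta-H_\infty)}\log^4\la .
\end{equation}

\noi\underline{Step 1: bounded variables.} Let $e_s$ be independent, centered and bounded by a fixed constant. Let $\eta_s$ be independent centered Gaussian variables with the same variances. Apply Lemma \ref{L2} to the vectors $\Sigma_\Psi^{-1/2}u_s/(C\la^{H_\infty}\log^2\la)$. They have length at most $1$, and the sum of their squared lengths is at most $\la^C$. Testing against $\Sigma_\Psi^{1/2}\1_P$ shows that each rectangular sum of $\sum(e_s-\eta_s)u_s$ has $L^r$-norm at most $C_r\la^{H_\infty}\log^5\la$. Markov's inequality with a large $r$ shows that $\sum e_su_s$ and $\sum\eta_su_s$ are close.

\smallskip
\noi\underline{Step 2: a Gaussian component.} For large $a$ the law of $\vep$ charges both $(0,a]$ and $[-a,0)$. Small multiples of its restrictions to these intervals add up to a nonzero measure with mean zero. Hence $\vep$ has the law of $\chi\vep_0+(1-\chi)\vep_1$, with independent $\chi,\vep_0,\vep_1$. Here $\chi$ is Bernoulli with mean $\alpha\in(0,1)$, $\vep_0$ is bounded and centered with variance $\sigma^2>0$, and $\vep_1$ is centered with $\E|\vep_1|^p<\infty$.

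Let $k$ be the integer with $k<p\le k+1$, so that $k\ge2$. A probability law with $k$ finite moments shares them with a finitely supported one \cite{bt}. Let $\tilde\vep_1$ be such a variable for $\vep_1$. With $\eta$ standard normal, consider i.i.d.\ innovations of the following five forms:
\[
\chi\vep_0+(1-\chi)\vep_1,\quad \chi\sigma\eta+(1-\chi)\vep_1,\quad \chi\sigma\eta+(1-\chi)\tilde\vep_1,\quad \chi\vep_0+(1-\chi)\tilde\vep_1,\quad\eta .
\]
Let $X^1,\dots,X^5$ be the corresponding linear combinations of the $u_s$. Step 1, applied conditionally on $(\chi_s)$, shows that $X^1$ is close to $X^2$ and $X^3$ is close to $X^4$. Applied unconditionally, it shows that $X^4$ is close to $X^5$.

\smallskip
\noi\underline{Step 3: replacement.} Since $Z$ is close to $0$, it remains to bound the total variation distance between $X^2+Z$ and $X^3+Z$. Given $(\chi_s)$, both contain an independent Gaussian summand $G$ with covariance $\Sigma_G=\sigma^2\sum\chi_su_su_s^\top+\Sigma_Z$. By \eqref{lev} and the matrix Bernstein inequality \eqref{Bern}, with probability $1-O(\la^{-A})$,
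\[
\Big\|\sum(\chi_s-\alpha)\,\Sigma^{-1/2}u_su_s^\top\Sigma^{-1/2}\Big\|_{\rm op}\le\alpha/2 .
\]
On this event $\Sigma_G\ge c\Sigma$. Let $f$ be a Borel function with $|f|\le1$ and let $v\in\R^K$. Differentiating the Gaussian density shows that the $l$th derivative of $a\mapsto\E f(G+v+au_s)$ is bounded by $C_l\|u_s\|_*^l$. Its Taylor remainder of order $k$ is therefore at most
\[
C\min\{(|a|\|u_s\|_*)^k,\ (|a|\|u_s\|_*)^{k+1}\}\le C|a|^p\|u_s\|_*^p .
\]
Replace $\vep_1$ by $\tilde\vep_1$ at one site after another. The Taylor polynomials have equal expectations, so the total variation distance is at most $C\sum\|u_s\|_*^p+O(\la^{-A})$.
\end{proof}

\begin{prop}\label{P2}
Under Assumptions B and C, $\sum_s\|u_s\|_*^p\le\la^{\Pi_p(\theta)+o(1)}$ for every $\theta>0$.
\end{prop}

\begin{proof}
For $R\ge1$ write $l_i:=R^{1/q_i}$. Then $R^{Q-1}=l_1^d$ and $l_2/R=l_1^{d-1}$. An \emph{$R$-bump} is a smooth function $u$ supported in a box with sides $Cl_i$ such that $|\partial_y^ku|\le C_kR^{-1}l_1^{-k_1}l_2^{-k_2}$ for all $k$. An \emph{$R$-atom} is a Schwartz function whose Fourier integral is bounded by $C_AR^{Q-1}(1+R\rho(\zeta))^{-A}$ for every $A$. Bumps are atoms, and $b_j(\cdot-s)$ is a $2^j$-bump.

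By Poisson summation, the Fourier series of an atom on $\T$ differs from its Fourier integral by $O(R^{-A})$ for every $A$, so it obeys the same bound. Assumption C(ii) gives, for any extension of $u$,
\begin{equation}\label{min}
\|u\|_*^2\lesssim\int_\T|\hat u|^2\min\Big\{\rho(\zeta)^{2(Q-1)},\ \frac1{\tau^2\Psi},\ \frac{\Psi'}{\tau^2\Psi^2}\Big\}.
\end{equation}
The first term of the minimum shows that
\begin{equation}\label{atom}
\|u\|_*\lesssim R^{-Q/2}\qquad\text{for every $R$-atom }u .
\end{equation}
We shall prove that, uniformly over $R$-bumps $u$ with $R=\la^z$, $0\le z\le z_+$,
\begin{equation}\label{goal}
\la^{N(z)}\|u\|_*^p\le\la^{\Pi_p(\theta)+o(1)} .
\end{equation}
This is enough. Indeed, $b_j(\cdot-s)$ vanishes on $K$ for all but $C\la^{N(z)}$ sites $s$, where $2^j=\la^z$. If $R>R_+:=\la^{z_+}$, then $\la^{N(z)}=R^Q$, and a smooth cutoff shows that an $R$-bump agrees on $K$ with $R_+/R$ times an $R_+$-bump. As $Q<p$, Minkowski's inequality in $j$ completes the proof.

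Below, $\delta>0$ is arbitrarily small, and $\omega$ is a smooth compactly supported function equal to $1$ on $[-1,1]$.

\smallskip
\noi\underline{Congruous case.} By \eqref{Psi} and \eqref{atom}, $\|u\|_*\lesssim\min\{\la^{h(z)-\theta}\log\la,\ \la^{-Qz/2}\}$. This is \eqref{goal} for $z\le z_p$. Larger $z$ give nothing more, because $N+ph$ and $N-pQz/2$ are nonincreasing on $[z_p,\infty)$.

\smallskip
\noi\underline{Incongruous case, $l_1\le n_1$.} Put $\mu:=\max_{1\le\ell\le n_1}\min(\ell^{-1},\ell^d/\tau)$. The cells $\C'$ give $n_1n_2\mu^p\le\la^{\Pi_p(\theta)}$. As $\la^{N(z)}=n_1n_2$ here, it suffices to prove that
\begin{equation}\label{near}
\|u\|_*\le\la^{o(1)}\mu\qquad\text{for every $R$-atom $u$ with }l_1\le n_1 .
\end{equation}
In \eqref{min} the region $|\zeta_1|>\la^\delta/l_1$ contributes $O(\la^{-A})$ for every $A$, and we discard it. Elsewhere we use $|\hat u|\lesssim l_1^d$ and $|\hat u|\rho(\zeta)^{Q-1}\lesssim1$.

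The part with $|\zeta_2|\le2\la^\delta/(|\kappa|l_1)$ contributes at most
\[
C\min\{\la^{2\delta}l_1^{-2},\ l_1^{2d}\tau^{-2}\log^2\la\}\lesssim\la^{2\delta}\mu^2 .
\]
Split the rest into $O(\log\la)$ regions $|\zeta_2|\asymp1/m$, with $1\le m\lesssim l_1$. On such a region $|\xi_1|=|\zeta_1+\kappa\zeta_2|\gtrsim1/m$, so $\Psi\gtrsim m^{-2}$. Both $\Psi'$ and the area of the region are $O(\la^\delta/(l_1m))$. Its contribution is therefore at most
\[
C\la^{2\delta}\min\{(l_1m)^{-1},\ (l_1^{d-1}m/\tau)^2\}.
\]
For $\ell:=(l_1m)^{1/2}$ we have $l_1^{d-1}m=\ell^d(m/l_1)^{1-d/2}\lesssim\ell^d$. So this is $O(\la^{2\delta}\mu^2)$, which proves \eqref{near}.

\smallskip
\noi\underline{Incongruous case, $l_1>n_1$, $l_2\le n_2$ and $d+1/p\le1$.} Now $\la^{N(z)}=l_1n_2$. Put $R_-:=n_1^{q_1}<R$. On $K$ the bump $u$ agrees with $\omega(y_1/n_1)u$. The Fourier integral of the latter is bounded by
\[
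C_A\,n_1l_1^{d-1}(1+n_1|\zeta_1|+l_2|\zeta_2|)^{-A}.
\]
Since $l_2\ge R_-^{1/q_2}$, that function is $(l_1/n_1)^{d-1}$ times an $R_-$-atom. By \eqref{near},
\[
l_1n_2\|u\|_*^p\le\la^{o(1)}(l_1/n_1)^{1+p(d-1)}\,n_1n_2\mu^p .
\]
The exponent $1+p(d-1)$ is not positive, so \eqref{goal} follows.

\smallskip
\noi\underline{Incongruous case, $l_1>n_1$, $l_2\le n_2$ and $d+1/p>1$.} Let $v(y_2):=u(0,y_2)$. The function $\omega(y_1/n_1)(u-v)$ satisfies the bounds of the previous case with an extra factor $n_1/l_1$. As $1+p(d-2)<0$, \eqref{goal} holds for $u-v$.

The function $v$ is constant along the dependence axis. We split it into frequency bands and extend each band along the axis to its own length. The Fourier integral of $v$ is bounded by $C_Al_1^{d-1}(1+l_2|\zeta_2|)^{-A}$. Put $m_i:=2^il_2$ for $0\le i\le I$, where $n_2\le m_I<2n_2$. A smooth dyadic partition of unity in $\zeta_2$ gives $v=\sum_{i=0}^Iv_i$. The Fourier integral of $v_i$ is bounded by $C_Al_1^{d-1}(1+m_i|\zeta_2|)^{-A}$, and for $i<I$ it vanishes when $|\zeta_2|\le1/(2m_i)$.

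Let $R_i:=m_i^{q_2}$ and $m_i':=R_i^{1/q_1}\ge l_1$. On $K$,
\[
v_i(y_2)=\omega(y_1/m'_i)\,v_i(y_2)=(m'_i/l_1)^{1-d}\,a_i(y),
\]
where $a_i$ is an $R_i$-atom. Since $R_i\ge R_-$ is at least a fixed power of $\la$, we may restrict \eqref{min} for $a_i$, up to $O(\la^{-A})$, to
\[
|\zeta_1|\le\la^\delta/m_i',\qquad|\zeta_2|\le\la^\delta/m_i,\qquad\text{and }\ |\zeta_2|>1/(2m_i)\ \text{ if }i<I .
\]
Because $q_1<q_2$, the ratio $m_i'/m_i$ exceeds a fixed power of $\la$. So for $i<I$ and small $\delta$ we have $|\xi_1|\gtrsim1/m_i$ on this region. Hence $\Psi\gtrsim1/((m_i\wedge n_1)m_i)$ there, and for $i=I$ this holds trivially. Both $\Psi'$ and the area of the region are $O(\la^{2\delta}/(m_i'm_i))$. The third term of \eqref{min}, together with \eqref{atom}, now gives
\[
\|a_i\|_*\lesssim\la^{2\delta}\min\{R_i^{-Q/2},\ (m_i\wedge n_1)\,m_i/(R_i\tau)\}.
\]
By the definition of $\C''$, this means that $m_i'n_2\|a_i\|_*^p\lesssim\la^{\Pi_p(\theta)+2p\delta}$. Finally, $p(1-d)<1$, so
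\[
l_1n_2\|v_i\|_*^p=l_1n_2(m_i'/l_1)^{p(1-d)}\|a_i\|_*^p\le m_i'n_2\|a_i\|_*^p .
\]
There are $O(\log\la)$ indices $i$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bar r(t):=\sum_s|b(s)b(s+t)|$. The set $K+(K-K)$ is covered by nine translates of $K$, so $\#K\sum_{t\in K-K}\bar r(t)\lesssim\|F\|_2^2\lesssim\la^{2H}$. Thus, for every rectangle $P\subset K$,
\[
\|F_P\|_2^2=\sum_{t,t'\in P}\bar r(t-t')\lesssim\la^{2H}\,\#P/\#K .
\]
Cover $K$ by $O(1/\delta)$ overlapping horizontal and vertical strips of relative width $2\delta$. If $|x-x'|\le\delta$, then $S_\la^X(x)-S_\la^X(x')$ is a signed sum of two rectangular sums, each over a rectangle inside one strip.

Write $\vep=\vep'+\vep''$, with both terms centered and $\vep'$ bounded. Apply Lemma \ref{L1} to $\vep'$ on each strip with $r=4$, and to $\vep''$ on $K$ with $r=2$. This gives
\[
\limsup_{\la\to\infty}\la^{-H}\Big\|\sup_{|x-x'|\le\delta}|S_\la^X(x)-S_\la^X(x')|\Big\|_2\le C\big(\delta^{1/4}\|\vep'\|_4+\|\vep''\|_2\big).
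\]
Let $\delta\to0$ and then $\|\vep''\|_2\to0$. This is asymptotic equicontinuity, and the theorem follows from \cite[Sec.~1.5]{vw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{P1} with $\theta-\delta$ in place of $\theta$, and let $\delta\to0$. Part (i) follows from $\|u_s\|_*\lesssim\tau^{-1}F(s)\log\la$ and \eqref{F}. Part (ii) follows from Proposition \ref{P2} and the continuity of $\Pi_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As $L>0$, we have $b(t)\gtrsim1/\rho(y)$ outside a finite set. Let $K':=\Z^2\cap(0,n_1/2]\times(0,n_2/2]$. Consider a cell with $z>0$, or a cell of $\C'$ with $0<x<\ga_1$. Such cells are dense in $\C_p$. We construct a function $\phi$, a signed sum of at most two indicators of rectangles in $K'$, and a set $E$ such that $f(s):=\sum_t\phi(t)b(t-s)$ satisfies
\begin{equation}\label{test}
\|f\|_2\lesssim\la^{g+w/2},\qquad f\gtrsim\la^g\ \text{ on }E,\qquad\#E\gtrsim\la^w,\qquad\#(E+K')\gtrsim\la^N .
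\end{equation}

\noi\underline{Congruous cells and $\C''$.} Let $R:=\la^z$ and $l_i:=R^{1/q_i}$. Take $\phi:=\1_P$, where $P$ has sides $\frac12(l_1\wedge n_1),\frac12(l_2\wedge n_2)$ in the congruous case, and $\frac12(l_2\wedge n_1),\frac12l_2$ for $\C''$. Then $\#P\asymp R\la^g$, and $P$ lies in a box with sides $Cl_i$.

Let $E$ consist of the lattice points of a box with sides $l_1,l_2$, placed so that $\rho(y(t-s))\asymp R$ for all $t\in P$ and $s\in E$. Then $f\gtrsim\la^g$ on $E$ and $\#E\asymp R^Q$. The set $E+K'$ meets $\gtrsim l_1\vee n_1$ columns, each in $\gtrsim l_2\vee n_2$ points. This gives the last bound in \eqref{test}.

The bound for $\|F_{j,P}\|_2$ given by \eqref{Fj} is of order $\la^{g+w/2}$ at $2^j\asymp R$. It decreases geometrically for larger $j$, since $Q<2$. For smaller $j$ it increases geometrically. In the congruous case this is because its slopes are those of $h+N/2$ on $(0,z)$, and $z\le z_p$. For $\C''$ the slopes are $Q-1$ and $(d-\frac12)/q_1$, and $d>1-1/p>\frac12$. So \eqref{test} holds.

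\smallskip
\noi\underline{Cells of $\C'$.} Let $P$ be a square of side $\ell:=\la^x$, and let $G(s):=\sum_{t\in P}b(t-s)$. Then $G\gtrsim\ell^d$ on the concentric square $E$ of side $\ell/2$. Write $l_i:=2^{j/q_i}$. By \eqref{Fj}, $F_{j,P}\lesssim\min(l_1^d,\ \ell\,l_1^{d-1})$, so $|G|\lesssim\ell^d$.

Choose $v\in\Z^2$ with $y_1(v)=\lceil M\ell\rceil$ and $|y_2(v)|\le1$. For $s\in E$, only the $j$ with $l_1\gtrsim M\ell$ contribute to $G(s+v)$, so $|G(s+v)|\lesssim M^{d-1}\ell^d$. Fix $M$ so large that $f:=G-G(\cdot+v)\gtrsim\ell^d$ on $E$. The corresponding $\phi=\1_P-\1_{P-v}$ fits into $K'$ after a translation, since $x<\ga_1$.

The terms of $f$ with $l_1\le M\ell$ have total $\ell^2$-norm $O(\ell^{1+d})$. For $l_1>M\ell$, Assumption C(i) shows that the difference gains a factor $C(\ell/l_1+1/l_2)$ over \eqref{Fj}. The norm of the $j$th term is then at most
\[
C\Big(\frac\ell{l_1}+\frac1{l_2}\Big)\ell^{3/2}l_1^{d-1/2}\lesssim\ell^{1+d}\Big(\frac\ell{l_1}\Big)^{c_0},\qquad c_0:=\min\Big\{\frac32-d,\ q_1-\frac12\Big\}>0 .
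\]
This proves \eqref{test}. It also shows that, if $s_0$ is the center of $P$,
\begin{equation}\label{tail}
\|f\|_\infty\lesssim\ell^d,\qquad\|f\,\1(|\cdot-s_0|>T\ell)\|_2\lesssim T^{-c_0}\ell^{1+d},\qquad T\ge1 .
\end{equation}

\noi\underline{Part (i).} For $t\in K'$ let $U_t:=\sum_{t'}\phi(t'-t)X(t')=\sum_sf(s-t)\vep(s)$, and define $U_t'$ from $Y$ in the same way. Under any coupling, $\max_t|U_t-U'_t|\le C\sup|S_\la^X-S_\la^Y|$.

Let $a:=\la^{\max(\theta,\,g+w/2)+\delta}$. By \eqref{test}, $\P(\max_t|U_t'|>a/2)$ is smaller than any power of $\la$. For independent symmetric vectors $V_s$ in a normed space, L\'evy's inequality \cite[Prop.~2.3]{lt} states that $\P(\max_s\|V_s\|>a)\le2\P(\|\sum_sV_s\|>a)$. Hence
\[
\P\big(\max_t|U_t|>a\big)\ge\frac12\,\P\Big(\max_{s\in E+K'}|\vep(s)|>Ca\la^{-g}\Big)
\gtrsim\min\Big\{1,\ \frac{\la^{N-p\max(\theta-g,\,w/2)-p\delta}}{\log^2\la}\Big\}.
\]
Since $a/\la^\theta\to\infty$, the same lower bound holds for $D_\la(\la^\theta)$. Now take $\delta$ small and the cell nearly optimal in \eqref{Pi}.

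\smallskip
\noi\underline{Part (ii).} We find a cell with $g$ arbitrarily close to $H_\infty$, and a signed sum $\phi$ of at most four indicators of rectangles in $K$, for which
\begin{equation}\label{cube}
\|f\|_\infty\lesssim\la^g,\qquad\|f\|_2^2\lesssim\la^{2g+w},\qquad\Big|\sum f^3\Big|\gtrsim\la^{3g+w}.
\end{equation}
In the congruous case take $z=z_\infty\le z_p$ and $f$ as above. The first bound follows from \eqref{Fj}, since $h$ is strictly increasing on $[0,z_\infty]$. The negative part of $f$ is bounded and is supported on $O(\#P)=O(\la^w)$ sites. So the third bound follows from \eqref{test}.

In the incongruous case take a cell of $\C'$ with $x$ close to $\ga_1$. Let $f_1,f_2$ be the functions constructed above for concentric squares of sides $\ell$ and $\ell/T$. By \eqref{test} and \eqref{tail}, the proportion of $\sum f_2^2$ carried outside the set $E$ of $f_1$ is $O(T^{-2c_0})$. For a large fixed $T$ we thus get $\sum f_1f_2^2\gtrsim\ell^{3d+2}$. Since
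\[
6f_1f_2^2=(f_1+f_2)^3+(f_1-f_2)^3-2f_1^3,
\]
one of $f_1+f_2$, $f_1-f_2$ and $f_1$ satisfies \eqref{cube}.

Put $U:=\la^{-g-w/2}\sum f(s)\vep(s)$. The cumulant expansion gives
\[
\log\E e^{iU}=-\tfrac12\E U^2-\tfrac i6\,\E\vep^3\,\la^{-3g-3w/2}\sum f^3+O(\la^{-w}).
\]
Hence $|\E\sin U|\gtrsim\la^{-w/2}$, whereas $\E\sin U'=0$ for the Gaussian counterpart $U'$. Coupling $U$ with $U'$ and using $g+w/2\le H$, we obtain
\[
\la^{-w/2}\lesssim\varpi_\la\la^{H-g-w/2}+\varpi_\la\lesssim\varpi_\la\la^{H-g-w/2}.
\]
Thus $\varpi_\la\gtrsim\la^{g-H}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) Let $r_p'$ be the minimum over $\C_p$ in the definition of $r_p$. By \eqref{Pi}, $\Pi_p(H-r)<-r$ if $r<r'_p$, and $\Pi_p(H-r)>-r$ if $r>r_p'$. For $r<r_p$ we also have $H-r>H_\infty$, so Theorem \ref{T2}(ii) gives $\varpi_\la\le\la^{-r}$ for large $\la$. The lower bound follows from Theorem \ref{T3}(i) if $r_p'<H-H_\infty$, and from Theorem \ref{T3}(ii) otherwise.

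(ii) If $\theta>\theta_p$, every cell has $w/2>N/p$ or $\theta-g>N/p$. So $\Pi_p(\theta)<0$, and Theorem \ref{T2}(ii) applies. Along each family of cells, $w-2N/p$ starts negative and is strictly increasing in the parameter. Hence for $\theta<\theta_p$ some cell has both $w/2<N/p$ and $\theta-g<N/p$. So $\Pi_p(\theta)>0$, and Theorem \ref{T3}(i) applies.
\end{proof}

\section{Appendix}

\subsection{A maximal inequality}

\begin{lem}\label{L1}
Let $X$ be as in \eqref{X}, with $b\in\ell^2$ and centered i.i.d.\ innovations. For a finite rectangle $P$ and $r\ge2$,
\[
\Big\|\max_{P'\subset P}\Big|\sum_{t\in P'}X(t)\Big|\Big\|_r\le C_r\|\vep\|_r\|F_P\|_2 ,
\]
where the maximum is over rectangles.
\end{lem}

\begin{proof}
By symmetrization and the contraction principle \cite{lt}, we may multiply the $\vep(s)$ by independent standard normal variables, at the cost of a constant factor. Given $(\vep(s))$, the rectangular sums then form a Gaussian process $G(P')$. By the Cauchy--Schwarz inequality,
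\[
\E|G(P')-G(P'')|^2\le\sum_{t\in P'\triangle P''}m(t),\qquad m(t):=\sum_s\vep(s)^2F_P(s)|b(t-s)| .
\]
The middle expression is the variance of the same increment for sums of independent $N(0,m(t))$ variables. The Sudakov--Fernique inequality, and Doob's inequality in each coordinate, give $\E\max|G|\le C(\sum_{t\in P}m(t))^{1/2}$. All moments of a Gaussian maximum are comparable \cite{lt}, so the same bound holds in $L^r$. Finally, $\sum_{t\in P}m(t)=\sum_s\vep(s)^2F_P(s)^2$, whose $L^{r/2}$-norm is at most $\|\vep\|_r^2\|F_P\|_2^2$.
\end{proof}

\subsection{Gaussian coupling of bounded variables}

We use the matrix Bernstein inequality \cite[Thm.~1.4]{tropp}. Let $M_s$ be independent centered symmetric $m\times m$ matrices with $\|M_s\|_{\rm op}\le\beta$ and $\|\sum\E M_s^2\|_{\rm op}\le\nu$. Then
\begin{equation}\label{Bern}
\P\Big(\Big\|\sum M_s\Big\|_{\rm op}\ge a\Big)\le2m\exp\Big(-\frac{a^2/2}{\nu+\beta a/3}\Big).
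\end{equation}
The construction below follows the idea of \cite{emz}.

\begin{lem}\label{L2}
Let $e_1,\dots,e_n$ be independent and centered, with $|e_s|\le1$. Let $v_s\in\R^m$ satisfy $|v_s|\le1$, and put $M:=\sum|v_s|^2$ and $\Lambda:=\log(2+m+M)$. The $e_s$ can be coupled with independent $\eta_s\sim N(0,\E e_s^2)$ so that, for all unit vectors $a$ and all $r\ge2$,
\[
\Big\|\sum_s(e_s-\eta_s)\,a\cdot v_s\Big\|_r\le C_r\Lambda^2 .
\]
\end{lem}

\begin{proof}
Adding zero vectors, we may assume that $n\ge m$. By Skorokhod's embedding, $e_s=\beta_s(T_s)$. Here $\beta_s$ is a Brownian motion, $T_s$ is its exit time from an independent random subinterval of $[-1,1]$, and these objects are independent for different $s$. We have $\E T_s=\E e_s^2$ and $\pi_s(u):=\P(T_s\ge u)\le Ce^{-u}$.

Let $V$ be the matrix with columns $v_s$. Put
\[
J_u:=\operatorname{diag}(\1(T_s\ge u)),\quad \bar J_u:=\operatorname{diag}(\pi_s(u)),\quad\Gamma_u:=VJ_uV^\top,\quad\bar\Gamma_u:=V\bar J_uV^\top .
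\]
By polar decomposition, $VJ_u=\Gamma_u^{1/2}U$ and $V\bar J_u^{1/2}=\bar\Gamma_u^{1/2}\bar U$, where $U$ and $\bar U$ have orthonormal rows. An orthogonal matrix $O_u$ with $\bar UO_u=U$ satisfies
\[
\|VJ_u-V\bar J_u^{1/2}O_u\|_{\rm op}\le\|\Gamma_u^{1/2}-\bar\Gamma_u^{1/2}\|_{\rm op}=:\Delta_u .
\]
Choose $O_u$ as a Borel function of $(J_u,\bar J_u)$ with this property. It is then predictable, and $\tilde\beta:=\int O_u\,\d\beta(u)$ is a standard Brownian motion in $\R^n$ by L\'evy's theorem. The variables $\eta_s:=\int_0^\infty\pi_s(u)^{1/2}\,\d\tilde\beta_s(u)$ have the required joint law, and
\[
\sum(e_s-\eta_s)v_s=\int_0^\infty(VJ_u-V\bar J_u^{1/2}O_u)\,\d\beta(u).
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities, it suffices to show that $\int_0^\infty\|\Delta_u\|_r^2\,\d u\le C_r\Lambda^4$. Bounding operator norms by traces gives $\|\Delta_u\|_r\le CM^{1/2}e^{-u/r}$, which handles $u\ge r\Lambda$. It remains to prove that $\|\Delta_u\|_r\le C_r\Lambda^{3/2}$ for every $u$.

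We drop the index $u$. For $t>0$ put $A_t:=(\bar\Gamma+t^2)^{-1/2}$ and $E_t:=A_t(\Gamma-\bar\Gamma)A_t$. The spectral theorem gives
\[
\Gamma^{1/2}-\bar\Gamma^{1/2}=\frac2\pi\int_0^\infty\big[t^2(\bar\Gamma+t^2)^{-1}-t^2(\Gamma+t^2)^{-1}\big]\d t
=\frac2\pi\int_0^\infty tA_t\big[I-(I+E_t)^{-1}\big]tA_t\,\d t .
\]
The first form shows that the integrand has norm at most $1$. The second shows that its norm is at most $2\|E_t\|_{\rm op}$ when $\|E_t\|_{\rm op}\le\frac12$. So it is always at most $\min(1,2\|E_t\|_{\rm op})$.

Now $E_t=\sum(\1(T_s\ge u)-\pi_s)w_sw_s^\top$ with $w_s:=A_tv_s$. We have $|w_s|\le1/t$ and $\|\sum\pi_sw_sw_s^\top\|_{\rm op}\le\min(1,M/t^2)$. So \eqref{Bern} applies with $\beta=t^{-2}$ and $\nu=t^{-2}\min(1,M/t^2)$, and yields
\[
\big\|\,\|E_t\|_{\rm op}\big\|_r\le C_r\big(\Lambda^{1/2}t^{-1}\min(1,M^{1/2}/t)+\Lambda t^{-2}\big).
\]
Use the bound $1$ for $t\le\Lambda^{1/2}$ and this bound for $t>\Lambda^{1/2}$. Integration in $t$ gives $\|\Delta_u\|_r\le C_r\Lambda^{3/2}$.
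\end{proof}

\subsection{An example}

Given $B,q_1,q_2$, let
\[
b(t):=\int_1^\infty G_R(Bt)\,R^{-2}\,\d R,\qquad G_R(u):=\exp\Big(-\pi\sum_iu_i^2R^{-2/q_i}\Big).
\]
The function $a(u):=\int_0^\infty G_R(u)R^{-2}\d R$ is positive and continuous away from $0$, and $\rho a$ is invariant under the dilations in Assumption B. The difference $b(t)-a(Bt)$ decays faster than any power. So Assumption B holds with $L=\rho a>0$. Assumption C(i) follows from
\[
|\partial^kG_R(u)|\le C_{k,A}R^{-k_1/q_1-k_2/q_2}(1+\rho(u)/R)^{-A}.
\]
Put $\xi':=(B^\top)^{-1}\xi$. By Poisson summation the Fourier series of $G_R(B\,\cdot)$ is a sum of positive terms, one of which is $|\det B|^{-1}R^Q\exp(-\pi\sum_iR^{2/q_i}\xi_i'^2)$. Integrating over $R_0\le R\le2R_0$, with $R_0:=1\vee\rho(\xi')^{-1}$, gives C(ii).

{\footnotesize
\begin{thebibliography}{99}

\bibitem{bt} Bayer, C. and Teichmann, J. (2006) The proof of Tchakaloff's theorem. Proc. Amer. Math. Soc. 134, 3035--3040.

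\bibitem{bdw} Bierm\'e, H., Durieu, O. and Wang, Y. (2017) Invariance principles for operator-scaling Gaussian random fields. Ann. Appl. Probab. 27, 1190--1234.

\bibitem{bk} Bonnerjee, S. and Karmakar, S. (2026) Strong approximations for dependent random fields. Preprint, {\tt arXiv:2610.38202}.

\bibitem{bor} Borovkov, A.A. (1973) On the rate of convergence for the invariance principle. Theory Probab. Appl. 18, 207--225.

\bibitem{cmu} Cattaneo, M.D., Masini, R.P. and Underwood, W.G. (2026) Higher-order Yurinskii coupling. Preprint, {\tt arXiv:2611.41795}.

\bibitem{emz} Eldan, R., Mikulincer, D. and Zhai, A. (2020) The CLT in high dimensions: quantitative bounds via martingale embedding. Ann. Probab. 48, 2494--2524.

\bibitem{kmt} Koml\'os, J., Major, P. and Tusn\'ady, G. (1976) An approximation of partial sums of independent RV's, and the sample DF. II. Z. Wahrsch. Verw. Gebiete 34, 33--58.

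\bibitem{ks} Konstantopoulos, T. and Sakhanenko, A. (2004) Convergence and convergence rate to fractional Brownian motion for weighted random sums. Sib. Elektron. Mat. Izv. 1, 47--63.

\bibitem{lt} Ledoux, M. and Talagrand, M. (1991) {\em Probability in Banach Spaces.} Springer, Berlin.

\bibitem{pils2017} Pilipauskait\.e, V. and Surgailis, D. (2017) Scaling transition for nonlinear random fields with long-range dependence. Stochastic Process. Appl. 127, 2751--2779.

\bibitem{pils2020} Pilipauskait\.e, V. and Surgailis, D. (2020) Scaling limits of linear random fields on $\Z^2$ with general dependence axis. {\tt arXiv:2002.11453}.

\bibitem{ps2015} Puplinskait\.e, D. and Surgailis, D. (2015) Scaling transition for long-range dependent Gaussian random fields. Stochastic Process. Appl. 125, 2256--2271.

\bibitem{ps2016} Puplinskait\.e, D. and Surgailis, D. (2016) Aggregation of autoregressive random fields and anisotropic long-range dependence. Bernoulli 22, 2401--2441.

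\bibitem{rio} Rio, E. (1993) Strong approximation for set-indexed partial sum processes via KMT constructions I. Ann. Probab. 21, 759--790.

\bibitem{sak} Sakhanenko, A.I. (1985) Estimates in an invariance principle (in Russian). Trudy Inst. Mat. (Novosibirsk) 5, 27--44.

\bibitem{sur2023} Surgailis, D. (2023) Scaling transition for singular linear random fields on $\Z^2$: spectral approach. {\tt arXiv:2301.02015}.

\bibitem{tropp} Tropp, J.A. (2012) User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12, 389--434.

\bibitem{vw} van der Vaart, A.W. and Wellner, J.A. (1996) {\em Weak Convergence and Empirical Processes.} Springer, New York.

\bibitem{wang} Wang, Y. (2014) An invariance principle for fractional Brownian sheets. J. Theoret. Probab. 27, 1124--1139.

\bibitem{yur} Yurinskii, V.V. (1977) On the error of the Gaussian approximation for convolutions. Theory Probab. Appl. 22, 236--247.

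\end{thebibliography}}

\end{document}
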